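\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\pO}{\partial\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of $L^2$ solvability in Lipschitz domains\\
for equations with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
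We give a short proof of the theorems of Sakellaris on the $R_2$ Regularity
problem for $\cL u=-\dive(A\nabla u+bu)+c\cdot\nabla u+du$, and on the $D_2$
Dirichlet problem for its adjoint, in bounded Lipschitz domains. Here $A$ and
$b$ are H\"older continuous, $A$ is elliptic and may be non-symmetric,
$c,d\in L^p$ with $p>n$ may be large, and $d\geq\dive b$ or $d\geq\dive c$.
We obtain a Rellich estimate by comparing a smoothed solution with its
translate. Green's formula, with one pole inside the domain and one outside,
then reduces the nontangential estimates to the Hardy--Littlewood maximal
theorem. The proof uses no singular integrals on the boundary and no harmonic
measure, and it does not presuppose the case of the Laplacian.
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\bR^n$, $n\geq3$, be a bounded Lipschitz domain. This note
concerns boundary value problems in $\Omega$ for the operator
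\[
\cL u=-\dive(A\nabla u+bu)+c\cdot\nabla u+du
\]
and its adjoint. The coefficients are real. The matrix $A$, which need not be
symmetric, and the vector field $b$ are bounded, and for some $\lambda,\tau>0$
and $\alpha\in(0,1)$ they satisfy
\begin{equation}\label{eq:Ab}
A(x)\xi\cdot\xi\geq\lambda|\xi|^2,\qquad
|A(x)-A(y)|\leq\tau|x-y|^{\alpha},\qquad |b(x)-b(y)|\leq\tau|x-y|^{\alpha}
\end{equation}
for all $x,y\in\Omega$ and $\xi\in\bR^n$. The remaining hypotheses are that
\begin{equation}\label{eq:cd}
c,d\in L^p(\Omega)\text{ for some }p\in(n,\infty),\qquad
\text{and either }d\geq\dive b\text{ or }d\geq\dive c
\end{equation}
as distributions in $\Omega$. Our aim is a simple proof of the two main
theorems of Sakellaris \cite{Sak}. The first one solves the $R_2$ Regularity
problem.

\begin{thm}\label{R2}
Assume \eqref{eq:Ab} and \eqref{eq:cd}, and let $f\in W^{1,2}(\pO)$. Exactly
one $u\in W^{1,2}(\Omega)$ solves $\cL u=0$ in $\Omega$, has
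$(\nabla u)^*\in L^2(\pO)$, and converges to $f$ nontangentially almost
everywhere. It satisfies
\[
\|(\nabla u)^*\|_{L^2(\pO)}\leq C\|f\|_{W^{1,2}(\pO)},
\]
with $C$ depending only on $n,p,\lambda,\alpha,\tau$, $\|A\|_{\infty}$,
$\|b\|_{\infty}$, $\|c\|_p$, $\|d\|_p$, $|\Omega|$ and the Lipschitz character
of $\Omega$.
\end{thm}

The star denotes the nontangential maximal function; see \eqref{eq:Cone}. The
second theorem solves the $D_2$ Dirichlet problem.

\begin{thm}\label{D2}
Assume \eqref{eq:Ab} and \eqref{eq:cd}, and let $f\in L^2(\pO)$. Exactly one
$u\in W^{1,2}_{\loc}(\Omega)$ solves $-\dive(A\nabla u+cu)+b\cdot\nabla u+du=0$
in $\Omega$, has $u^*\in L^2(\pO)$, and converges to $f$ nontangentially almost
everywhere. With $C$ as in Theorem~\ref{R2}, it satisfies
\[
\|u^*\|_{L^2(\pO)}\leq C\|f\|_{L^2(\pO)}.
\]
\end{thm}

We comment on the statements and on the method.

\begin{remark}
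In \cite{Sak} the hypotheses are imposed on a ball of radius $10\diam(\Omega)$
containing $\Omega$, and the case of coefficients given only in $\Omega$ is set
aside. We never evaluate the coefficients outside $\overline\Omega$, so that
case is included. The statements are otherwise the same, as is the dependence
of the constants.
\end{remark}

\begin{remark}
The proof in \cite{Sak} inverts a single layer potential. It relies on Green's
function from \cite{KimSak}, on the singular integral bounds and the
approximation scheme of \cite{KenigShen} (hence on \cite{CMM}), on the case
without lower order terms \cite{Nguyen}, and on a Besov estimate from
\cite{JK95}. None of these is needed here. Besides basic facts from real and
functional analysis and on Sobolev spaces, we quote only the classical interior
estimates \eqref{eq:Classical} and the $L^m$ estimate for the Newtonian
potential.
\end{remark}

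\begin{remark}
The main point is already visible for the Laplacian. Green's formula writes
$\nabla u(x)$ as an integral of the Cauchy data of $u$ against a kernel of size
$|x-q|^{1-n}$. The same integral vanishes at a reflected point
$\tilde x\notin\overline\Omega$. Subtracting the two leaves a kernel of size
$\dist(x,\pO)|x-q|^{-n}$, which can be estimated in absolute value. So it is
enough to have the Cauchy data in $L^2$, and that is the Rellich estimate. For
$\cL$ we freeze the coefficients, both to prove the Rellich estimate and to
apply Green's formula. All errors, including the lower order terms, gain a
positive power of the scale and can be summed. The antisymmetric part of $A$
disappears, because a constant antisymmetric matrix does not contribute to the
equation.
\end{remark}

For the Laplacian, $D_2$ is due to Dahlberg \cite{Dahlberg} and $R_2$ to
Jerison and Kenig \cite{JK81}; Verchota \cite{Verchota} solved both by layer
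potentials. That method was carried over to H\"older continuous leading
coefficients in \cite{MT,KenigShen,Nguyen}, and to coercive operators with more
regular lower order terms in \cite{XZZ}. Small lower order terms in critical
spaces, in the half space, are treated in \cite{BHLMP}. For the perturbation
theory of the Regularity problem without lower order terms, see \cite{DFM} and
its references.

Several of our devices are borrowed. Subtracting a kernel at a reflected point
is classical for Cauchy integrals, in the theory of Hardy spaces over Lipschitz
graphs; see for instance \cite{MC,Mitrea}. Comparing energies with a translate
is Savar\'e's variant \cite{Savare} of Nirenberg's difference quotient method.
Rellich estimates on boundary strips appear in Shen's work \cite{Shen}, where
they are deduced from nontangential estimates for constant coefficients.
Passing from a Rellich estimate to $L^2$ data by duality goes back to Ne\v cas
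\cite[Chapter 5]{Necas}. Lemma~\ref{Energy} is known, and we prove it by the
slicing argument of Bottaro and Marina \cite{BM}. Lemma~\ref{Smooth} patches
together the local comparisons of Campanato's method. Regularized coefficients,
and the cutoff argument for uniqueness in $D_2$, are also used in
\cite{KenigShen,Sak}. What we add is a way of combining these devices that
bypasses the theory of layer potentials.

Section 2 fixes notation and collects elementary facts on Lipschitz domains.
Section 3 contains the energy and interior estimates and the Rellich estimate.
In Section 4 we introduce the reflected kernel and bound the errors that come
from freezing the coefficients. The two theorems are proved in Section 5.

\section{Preliminaries}

\subsection{Definitions}

Unless stated otherwise, $C$ and the constants implied by $\lesssim$ and
$\approx$ depend only on the quantities listed in Theorem~\ref{R2}. We set
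\[
\gamma=\min\left\{\alpha,1-\tfrac np\right\}\in(0,1),\qquad
\delta(x)=\dist(x,\pO),\qquad \Omega_h=\{x\in\Omega:\delta(x)<h\}.
\]
Surface measure on $\pO$ is $\sigma$, and $\nu$ is the outer unit normal. By
Sobolev's inequality, the form
\[
\cB(u,\phi)=\int_{\Omega}(A\nabla u+bu)\cdot\nabla\phi+(c\cdot\nabla u+du)\phi
\]
is bounded on $W^{1,2}(\Omega)\times W^{1,2}(\Omega)$. The equation $\cL u=g$
means that $\cB(u,\phi)=\int_\Omega g\phi$ for all $\phi\in C_c^\infty(\Omega)$.
The adjoint $\cL^tu=-\dive(A^t\nabla u+cu)+b\cdot\nabla u+du$ corresponds in the
same way to $\cB(\phi,u)$.

To freeze coefficients we use the following consequence of the divergence
theorem. If the matrix $A_0$ and the vector $b_0$ are constant, and
$u,\phi\in W^{1,2}(\Omega)$, then
\begin{multline}\label{eq:Freeze}
\int_\Omega A_0\nabla u\cdot\nabla\phi
=\cB(u,\phi)-\int_{\pO}u\phi\,b_0\cdot\nu\,d\sigma\\
+\int_\Omega\big((A_0-A)\nabla u+(b_0-b)u\big)\cdot\nabla\phi
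+\big((b_0-c)\cdot\nabla u-du\big)\phi.
\end{multline}

\subsection{Lipschitz domains}

We measure the Lipschitz character as in \cite{KenigShen,Sak}.

\begin{dfn}
A bounded, connected, open set $\Omega$ has Lipschitz character $(M,N)$ if
$\pO$ is covered by balls $B_{r_\Omega}(q_i)$, $i=1,\dots,N$, with $q_i\in\pO$,
such that the following holds. In suitable orthonormal coordinates centered at
$q_i$, the set $\Omega$ agrees inside $B_{10(M+1)r_\Omega}(q_i)$ with
$\{x_n>\psi_i(x')\}$, where $\psi_i:\bR^{n-1}\to\bR$ is $M$-Lipschitz.
\end{dfn}

Nontangential limits and maximal functions at $q\in\pO$ refer to
\begin{equation}\label{eq:Cone}
\Gamma(q)=\{x\in\Omega:|x-q|\leq10(M+1)\delta(x)\},\qquad
w^*(q)=\sup_{\Gamma(q)}|w|,\qquad w^*_h(q)=\sup_{\Gamma(q)\cap\Omega_h}|w|.
\end{equation}

The domain contains a ball of radius comparable to $r_\Omega$, and the
isoperimetric inequality gives
$|\Omega|^{1-1/n}\lesssim\sigma(\pO)\lesssim r_\Omega^{n-1}$. Hence
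$r_\Omega\approx1$. Since $\delta\leq C_n|\Omega|^{1/n}$, the connected set
$\Omega$ is covered by $N$ balls of radius $C$, so $\diam(\Omega)\lesssim1$. In
particular, we may replace $\alpha$ by $\gamma$ and $\tau$ by $C$ in
\eqref{eq:Ab}. Also $\sigma(\pO\cap B_r(q))\approx r^{n-1}$ for $q\in\pO$ and
$r\leq\diam(\Omega)$, so the Hardy--Littlewood maximal operator $\mathcal M$ of
$\pO$ is bounded on $L^2(\pO)$.

Given $x\in\Omega$, take a nearest boundary point $q$, say
$q\in B_{r_\Omega}(q_i)$, and put $\tilde x=q-\min\{\delta(x),r_\Omega\}e_n$ in
the coordinates of $q_i$. This reflected point satisfies
\begin{equation}\label{eq:Reflect}
|x-\tilde x|\leq2\delta(x),\qquad\dist(\tilde x,\Omega)\gtrsim\delta(x).
\end{equation}

In the same coordinates,
\begin{equation}\label{eq:Height}
\delta(y)\leq y_n-\psi_i(y')\leq(M+1)\delta(y)
\qquad\text{for }y\in\Omega\cap B_{4r_\Omega}(q_i).
\end{equation}
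If $h\leq r_\Omega$, the balls $B_{2r_\Omega}(q_i)$ cover $\Omega_h$. So each
$y\in\Omega_h$ is joined to a point $q\in\pO$ by a vertical segment shorter
than $(M+1)h$, and $y\in\Gamma(q)$. Integrating along these segments gives
\begin{equation}\label{eq:StripMax}
\int_{\Omega_h}w^2\lesssim h\int_{\pO}(w_h^*)^2\,d\sigma.
\end{equation}
If $w\in W^{1,2}(\Omega)$, $E\subseteq\Omega_h$, and $E'$ is the
$(M+1)h$-neighborhood of $E$, then the fundamental theorem of calculus on the
same segments gives
\begin{equation}\label{eq:Strip}
\int_Ew^2\lesssim h\int_{E'\cap\pO}w^2\,d\sigma
+h^2\int_{E'\cap\Omega}|\nabla w|^2.
\end{equation}
Taking $E=\Omega_h$, using the trace theorem and summing over dyadic $h$, we
find
\begin{equation}\label{eq:Weight}
\int_\Omega\delta^{\gamma-1}w^2\lesssim\|w\|^2_{W^{1,2}(\Omega)}.
\end{equation}
Let $Y$ be the space of functions $g$ with
$\|g\|_Y^2=\int_\Omega\delta^{1-\gamma}g^2<\infty$. By \eqref{eq:Weight},
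$\int_\Omega|gw|\lesssim\|g\|_Y\|w\|_{W^{1,2}(\Omega)}$.

We also fix a Whitney covering. By Vitali's lemma there are balls
$B_j=B_{r_j}(x_j)$, with $x_j\in\Omega$ and $r_j=\delta(x_j)/4$, such that the
$\frac12B_j$ cover $\Omega$ and the $\frac1{10}B_j$ are disjoint. Then
$\delta\approx r_j$ on $2B_j$, and the $2B_j$ have bounded overlap. Let
$0\leq\chi_j\in C_c^\infty(B_j)$ be a partition of unity on $\Omega$ with
$|\nabla^m\chi_j|\lesssim r_j^{-m}$ for $m\leq2$, and put
$\Delta_j=\pO\cap5B_j$. A boundary point belongs to boundedly many $\Delta_j$
of each dyadic size, so
\begin{equation}\label{eq:Shadow}
\sigma(\Delta_j)\approx r_j^{n-1},\qquad
\sum_jr_j^\gamma\mathbf 1_{\Delta_j}\lesssim1.
\end{equation}
For $a=A$ or $a=b$, the function $\overline a=\sum_j\chi_j\,a(x_j)$ is smooth
and bounded in $\Omega$, and
\begin{equation}\label{eq:Bar}
|\overline a-a|\lesssim\delta^\gamma,\qquad
|\nabla\overline a|\lesssim\delta^{\gamma-1},\qquad
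|\overline a(x)-\overline a(y)|\lesssim|x-y|^\gamma.
\end{equation}
The first two bounds follow from $\sum\chi_j=1$ and $\sum\nabla\chi_j=0$. The
third follows from the second if $2|x-y|\leq\max\{\delta(x),\delta(y)\}$, and
from the first otherwise. The matrix $\overline A$ has ellipticity constant
$\lambda$.

\subsection{Sobolev spaces on the boundary}

A function $f$ is in $W^{1,2}(\pO)$ if each $f_i(x')=f(x',\psi_i(x'))$ is in
$W^{1,2}(\{|x'|<4r_\Omega\})$. Its norm is
$\|f\|_{L^2(\pO)}+\|\nabla_Tf\|_{L^2(\pO)}$, where $\nabla_T$ is the tangential
gradient. Choose standard cutoffs
$\theta_i\in C_c^\infty(B_{2r_\Omega}(q_i))$ with sum $1$ on $\pO$, and let
$\tilde f=\sum_i\theta_i(x)f_i(x')$, each term written in its own coordinates.
Then $\Tr\tilde f=f$ and
$\|\tilde f\|_{W^{1,2}(\Omega)}\lesssim\|f\|_{W^{1,2}(\pO)}$.

If $u\in W^{1,2}(\Omega)$ has trace $f\in W^{1,2}(\pO)$, and
$\Psi\in C^\infty(\bR^n)$, then
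\begin{equation}\label{eq:Tangential}
\int_\Omega\partial_ku\,\partial_l\Psi-\partial_lu\,\partial_k\Psi
=\int_{\pO}\Psi\,(\nu_le_k-\nu_ke_l)\cdot\nabla_Tf\,d\sigma.
\end{equation}
For smooth $u$ this is the divergence theorem, since $\nu_le_k-\nu_ke_l$ is
tangent to $\pO$. By density it holds for $u\in W_0^{1,2}(\Omega)$, and by
mollifying the $f_i$ it holds for $u=\tilde f$. Adding these two cases gives
the general one.

\section{Estimates}

\subsection{A priori estimates}

This subsection contains standard material, which we prove in the form we
need. The sign condition in \eqref{eq:cd} enters the paper only through the
first lemma.

\begin{lemma}\label{Energy}
For $f\in W^{1,2}(\pO)$ and $g\in Y$, there is a unique $u\in W^{1,2}(\Omega)$
with $\cL u=g$ and $\Tr u=f$. It satisfies
$\|u\|_{W^{1,2}(\Omega)}\lesssim\|f\|_{W^{1,2}(\pO)}+\|g\|_Y$. The same is true
for $\cL^t$.
\end{lemma}
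\begin{proof}
After subtracting $\tilde f$, we must show that $\cL$ and $\cL^t$ are
isomorphisms from $W_0^{1,2}(\Omega)$ onto its dual, with inverses bounded by
$C$. Of the lower order coefficients we use only that they are in $L^n$. So, by
duality and symmetry, it suffices to treat $\cL$ when $d\geq\dive b$. In that
case, if $u,\phi\in W_0^{1,2}(\Omega)$ and $u\phi\geq0$, we can test the sign
condition with $u\phi\in W_0^{1,n/(n-1)}(\Omega)$ to get
\begin{equation}\label{eq:Sign}
\cB(u,\phi)\geq\int_\Omega A\nabla u\cdot\nabla\phi-|b-c||\nabla u||\phi|.
\end{equation}

Let $\cL u=F$ and $\e>0$. Since $\nabla u=0$ almost everywhere on each level
set of $u$, the integral of $|b-c|^n$ over $\{|u|>k,\ \nabla u\neq0\}$ is
continuous in $k$. Hence there are levels $\infty=k_0>\dots>k_m=0$, with
$m\leq1+\e^{-n}\|b-c\|_n^n$, such that $\|b-c\|_{L^n(E_i)}\leq\e$ for
$E_i=\{k_i<|u|<k_{i-1},\ \nabla u\neq0\}$. Put
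\[
u_i=\operatorname{sgn}(u)\min\{(|u|-k_i)_+,\,k_{i-1}-k_i\},\qquad
y_i=\|\nabla u_i\|_2.
\]
Then $uu_i\geq0$ and $\nabla u_i=\mathbf 1_{E_i}\nabla u$, while
$\nabla u=\sum_{l\leq i}\nabla u_l$ where $u_i\neq0$. By \eqref{eq:Sign} with
$\phi=u_i$ and Sobolev's inequality,
\[
\lambda y_i^2\leq C\|F\|y_i+C_n\e\,y_i\sum_{l\leq i}y_l.
\]
With $\e=\lambda/(2C_n)$ this gives $y_i\leq C\|F\|+\sum_{l<i}y_l$, and so
$\|\nabla u\|_2\leq C2^m\|F\|$. The same bound holds for the coefficients
$A,sb,sc,sd$, uniformly in $s\in[0,1]$. The Lax--Milgram theorem at $s=0$ and
the method of continuity give surjectivity.
\end{proof}

We quote the interior $L^s$ and Schauder estimates \cite[Chapters 5 and 7]{GM}.
Let $B'\Subset B''$ be concentric balls, let $A$ be bounded and satisfy
\eqref{eq:Ab} in $B''$, and let $w\in W^{1,2}(B'')$ solve
$-\dive(A\nabla w)=\dive F$. Let $X=L^s$ with $2\leq s<\infty$, or $X=C^\beta$
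with $0<\beta\leq\alpha$. If $F\in X(B'')$, then $\nabla w\in X(B')$ and
\begin{equation}\label{eq:Classical}
\|\nabla w\|_{X(B')}\leq C\big(\|\nabla w\|_{L^2(B'')}+\|F\|_{X(B'')}\big),
\end{equation}
where $C$ depends on $n,\lambda,\alpha,\tau,\|A\|_\infty$, $X$ and the radii.
Moreover, if $g\in L^m(B'')$ with $1<m<\infty$, then the gradient $F$ of its
Newtonian potential satisfies $\dive F=g$ and
$\|F\|_{W^{1,m}(B'')}\leq C\|g\|_m$, with $C$ depending on $n$, $m$ and the
radius \cite[Theorem 9.9]{GT}.

\begin{lemma}\label{Interior}
Let $B=B_r(x_0)$ with $2B\subseteq\Omega$, and let $u\in W^{1,2}(2B)$.
\begin{enumerate}[i)]
\item If $\cL u=0$ or $\cL^tu=0$ in $2B$, then $u\in C(B)$ and
\[
\sup_B|u|+r\Big(\fint_B|\nabla u|^p\Big)^{1/p}
\lesssim\Big(\fint_{2B}u^2\Big)^{1/2}.
\]
\item If $\cL u=0$ in $2B$, then $u\in C^1(B)$, and $V=|u|+|\nabla u|$
satisfies $\sup_BV\lesssim\big(\fint_{2B}V^2\big)^{1/2}$.
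\end{enumerate}
\end{lemma}
\begin{proof}
i) Of the lower order coefficients we use only that they are in $L^p$, so it
suffices to treat $\cL$. Rescaling to $r=1$ keeps their norms bounded, because
$p>n$ and $r\lesssim1$. Test the equation with $\eta^2u$ for a cutoff $\eta$,
and absorb the lower order terms using
$\|\eta u\|_{2p/(p-2)}\leq\e\|\nabla(\eta u)\|_2+C_\e\|\eta u\|_2$. This gives
$\|u\|_{W^{1,2}(\frac32B)}\lesssim\|u\|_{L^2(2B)}$.

Let $\kappa=\frac12(\frac1n-\frac1p)$. Suppose that $u\in W^{1,s}$ on some
ball, and that $2\leq s\leq s_1\leq p$ with
$\frac1{s_1}\geq\frac1s-\kappa$. By the inequalities of H\"older and Sobolev,
$bu\in L^{s_1}$ and $c\cdot\nabla u+du\in L^m$, where
$\frac1m=\frac1s+\frac1p$, and $W^{1,m}\subseteq L^{s_1}$. So
\eqref{eq:Classical} bounds $u$ in $W^{1,s_1}$ on a smaller ball. After a
number of steps depending on $n$ and $p$ we reach $W^{1,p}(B)$, and Morrey's
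inequality finishes the proof.

ii) Let $\mu=\fint_{2B}u$ and $w(y)=(u(x_0+ry)-\mu)/r$ for $|y|<2$. By
Poincar\'e's inequality, $|\mu|+\|w\|_{W^{1,2}}\lesssim(\fint_{2B}V^2)^{1/2}$.
With the coefficients evaluated at $x_0+ry$,
\[
-\dive(A\nabla w)=\dive\big((\mu+rw)b\big)-rc\cdot\nabla w-rd(\mu+rw),
\]
and $rc$, $rd$ have bounded $L^p$ norms. We iterate as in i). Since $b$ is
bounded, the restriction $s_1\leq p$ is not needed, and we reach
$w\in W^{1,s}$ with $\frac1s=\kappa$. Now $s>n$ and $m>n$, so the right side is
the divergence of a field that is bounded in $C^\beta$, for some
$\beta=\beta(n,p,\alpha)>0$. We conclude by \eqref{eq:Classical} with
$X=C^\beta$.
\end{proof}

\begin{lemma}\label{Limits}
If $u\in W^{1,2}(\Omega)$ solves $\cL u=0$ or $\cL^tu=0$, then $u$ converges to
$f=\Tr u$ nontangentially almost everywhere.
\end{lemma}
\begin{proof}
Almost every $q\in\pO$ is an $L^2$ Lebesgue point of $f$ and, by Fubini's
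theorem, satisfies $\int_\Omega|y-q|^{2-n}|\nabla u(y)|^2\,dy<\infty$. For such
$q$, applying \eqref{eq:Strip} to $u-f(q)$ shows that
$h^{-n}\int_{\Omega\cap B_h(q)}|u-f(q)|^2\to0$ as $h\to0$. Let $x\to q$ in
$\Gamma(q)$ and write $B=B_{\delta(x)/2}(x)$. Then
$\fint_{2B}|u-f(q)|^2\to0$. For $\theta\in(0,1)$, Lemma~\ref{Interior} i) and
Morrey's inequality give
\[
|u(x)-f(q)|\leq C\theta^{1-n/p}\Big(\fint_{2B}u^2\Big)^{1/2}
+\fint_{\theta B}|u-f(q)|.
\]
The right side tends to $C\theta^{1-n/p}|f(q)|$, and $\theta$ is arbitrary.
\end{proof}

\subsection{A smooth replacement}

Let $S=\frac12(\overline A+\overline A^t)$. We replace a solution of $\cL u=g$
by a smooth function that has the same trace and almost solves
$\dive(S\nabla v)=0$. This single step deals with the lower order terms, the
lack of symmetry, and the lack of derivatives of $A$.

\begin{lemma}\label{Smooth}
Let $u\in W^{1,2}(\Omega)$ solve $\cL u=g\in Y$, and let $V=|u|+|\nabla u|$.
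There is $v\in C^\infty(\Omega)$, with $u-v\in W_0^{1,2}(\Omega)$, such that
\[
R=\delta^{-1-\gamma}|u-v|+\delta^{-\gamma}|\nabla(u-v)|
+\delta^{1-\gamma}|\dive(S\nabla v)|
\]
satisfies, for every $h>0$,
\[
\int_\Omega(\delta+h)^{\gamma-1}R^2
\lesssim\|g\|_Y^2+\int_\Omega(\delta+h)^{\gamma-1}V^2.
\]
\end{lemma}
\begin{proof}
Put $G=V+\delta^{1-\gamma}|g|\in L^2(\Omega)$ and $G_j=\|G\|_{L^2(2B_j)}$. Let
$v_j$ solve the constant coefficient equation $\dive(A(x_j)\nabla v_j)=0$ in
$2B_j$, with $w_j=u-v_j\in W_0^{1,2}(2B_j)$. Apply \eqref{eq:Freeze} with
$A_0=A(x_j)$, $b_0=b(x_j)$ and $\phi=w_j$. The left side equals
$\int A_0\nabla w_j\cdot\nabla w_j$, and $\cB(u,w_j)=\int gw_j$. Since
\[
\|w_j\|_2\lesssim r_j\|\nabla w_j\|_2,\qquad
\|w_j\|_{2p/(p-2)}\lesssim r_j^{1-n/p}\|\nabla w_j\|_2,
\]
every term on the right is at most $Cr_j^\gamma G_j\|\nabla w_j\|_2$. This
proves the first of the bounds
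\begin{equation}\label{eq:Local}
r_j^{-1}\|w_j\|_2+\|\nabla w_j\|_2\lesssim r_j^\gamma G_j,\qquad
\|\nabla v_j\|_{L^2(2B_j)}+r_j\|\nabla^2v_j\|_{L^2(B_j)}\lesssim G_j.
\end{equation}
The second follows from it and from Caccioppoli's inequality for the
derivatives of $v_j$.

Define $v=\sum_j\chi_jv_j$. Then $v$ is smooth, and the series
$u-v=\sum_j\chi_jw_j$ converges in $W_0^{1,2}(\Omega)$ by \eqref{eq:Local}. If
$S_j$ is the symmetric part of $A(x_j)$, then $\dive(S_j\nabla v_j)=0$. Using
also $\sum_j\nabla\chi_j=0$, we get
\[
\dive(S\nabla v)=\sum_j\Big(\chi_j\dive\big((S-S_j)\nabla v_j\big)
-2S\nabla\chi_j\cdot\nabla w_j-w_j\dive(S\nabla\chi_j)\Big).
\]
On $B_j$ we have $|S-S_j|+r_j|\nabla S|\lesssim r_j^\gamma$. So, by
\eqref{eq:Local}, the $j$th summand has $L^2$ norm at most
$Cr_j^{\gamma-1}G_j$. Altogether $R\leq\sum_jR_j$, where $R_j$ is supported in
$B_j$ and $\|R_j\|_2\lesssim G_j$. The weight $(\delta+h)^{\gamma-1}$ is
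comparable to a constant on each $2B_j$, so bounded overlap gives
$\int(\delta+h)^{\gamma-1}R^2\lesssim\int(\delta+h)^{\gamma-1}G^2$. Finally,
$(\delta+h)^{\gamma-1}\delta^{2-2\gamma}g^2\leq\delta^{1-\gamma}g^2$.
\end{proof}

\subsection{The Rellich estimate}

The next estimate applies directly to variational solutions. It assumes nothing
about $\nabla u$ at the boundary.

\begin{prop}\label{Rellich}
Let $u\in W^{1,2}(\Omega)$ solve $\cL u=g\in Y$, with
$\Tr u=f\in W^{1,2}(\pO)$. Put $V=|u|+|\nabla u|$ and
$K=\|f\|^2_{W^{1,2}(\pO)}+\|g\|_Y^2$. Then
\begin{equation}\label{eq:Rellich}
\sup_{h>0}\frac1h\int_{\Omega_h}V^2+\int_\Omega\delta^{\gamma-1}V^2\lesssim K.
\end{equation}
Moreover, there is a function $\partial_\nu u$, with
$\|\partial_\nu u\|^2_{L^2(\pO)}\lesssim K$, such that
\begin{equation}\label{eq:Conormal}
\cB(u,\phi)-\int_\Omega g\phi=\int_{\pO}\partial_\nu u\,\phi\,d\sigma
\qquad\text{for all }\phi\in W^{1,2}(\Omega).
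\end{equation}
\end{prop}
\begin{proof}
Take $v$ and $R$ from Lemma~\ref{Smooth}, and set
\[
J(h)=K+\int_\Omega(\delta+h)^{\gamma-1}V^2,\qquad
e(h)=\frac1h\int_{\Omega_h}V^2.
\]
Both are finite, $J$ is nonincreasing, and $e(h)\lesssim K/h$ by
Lemma~\ref{Energy}.

\emph{Step 1: comparison with a translate.} We work in the coordinates of one
point $q_i$, and write $t=x_n-\psi_i(x')$ and
$U=\Omega\cap B_{4r_\Omega}(q_i)$. By \eqref{eq:Height}, $t\approx\delta$ in
$U$. Take a cutoff $\zeta\in C_c^\infty(B_{3r_\Omega}(q_i))$ equal to $1$ on
$B_{2r_\Omega}(q_i)$, and define
\[
z(x)=(\zeta v)(x)\quad\text{if }t>0,\qquad
z(x)=(\zeta f)(x',\psi_i(x'))\quad\text{if }t\leq0.
\]
The traces on the graph agree, so $z\in W^{1,2}_{\loc}(\bR^n)$. With
$W=(V+R)\mathbf 1_U$, we have
\begin{equation}\label{eq:z}
|\nabla z|\lesssim W\ \text{ and }\ |\dive(S\nabla z)|\lesssim t^{\gamma-1}W
\ \text{ in }U,\qquad\int_U(t+h)^{\gamma-1}W^2\lesssim J(h).
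\end{equation}
For $0<h<r_\Omega$, let $z_h(x)=z(x-he_n)$ and $w=z_h-z$. Below the graph
$w=0$, and above it $z$ and $z_h$ vanish outside a compact subset of
$B_{4r_\Omega}(q_i)$. Hence $w\mathbf 1_U\in W_0^{1,2}(\Omega)$. On the strip
$T=\{0<t<h\}$ we have $z_h(x)=(\zeta f)(x',\psi_i(x'))$, so
\begin{equation}\label{eq:zh}
\int_T|\nabla z_h|^2\lesssim hK.
\end{equation}
Since $S$ is symmetric,
\[
\int_US\nabla w\cdot\nabla w
=\int_U\big(S\nabla z_h\cdot\nabla z_h-S\nabla z\cdot\nabla z\big)
+2\int_Uw\dive(S\nabla z)=I_1+I_2.
\]
The integration by parts is legitimate by Hardy's inequality in
$W_0^{1,2}(\Omega)$, because $\delta\dive(S\nabla z)\in L^2(U)$. We bound both
terms by means of the elementary inequality
\begin{equation}\label{eq:Elementary}
t^{\gamma-1}\min\{t,h\}+\int_t^{t+h}s^{\gamma-1}\,ds
\lesssim h(t+h)^{\gamma-1},\qquad t,h>0.
\end{equation}

In $I_1$, we use \eqref{eq:zh} for the integral of
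$S\nabla z_h\cdot\nabla z_h$ over $T$, and we translate its integral over
$\{t>h\}$ back by $he_n$. Since $|\nabla S|\lesssim t^{\gamma-1}$ in $U$,
\eqref{eq:Elementary} and \eqref{eq:z} give
\[
I_1\leq ChK+\int_{\Omega\cap B_{3r_\Omega}(q_i)}
|S(x+he_n)-S(x)||\nabla z|^2\,dx\lesssim hJ(h).
\]
For $I_2$, fix $x'$ and regard $w$ and $W$ as functions of $t$. As
$\partial_nz=0$ below the graph, we have
$|w(t)|\lesssim\int_{(t-h)_+}^tW(s)\,ds$. By Fubini's theorem and
\eqref{eq:Elementary},
\[
\int_0^\infty t^{\gamma-1}W|w|\,dt
\lesssim\iint_{0<s<t<s+h}t^{\gamma-1}\big(W(t)^2+W(s)^2\big)\,ds\,dt
\lesssim h\int_0^\infty(t+h)^{\gamma-1}W^2\,dt.
\]
Integrating in $x'$ gives $|I_2|\lesssim hJ(h)$. Thus
$\int_U|\nabla w|^2\lesssim hJ(h)$. Since $z=z_h-w$, we conclude from
\eqref{eq:zh} that $\int_T|\nabla z|^2\lesssim hJ(h)$.

\emph{Step 2: proof of \eqref{eq:Rellich}.} Let $h<h_0=r_\Omega/(M+1)$. We use
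Step 1 with $(M+1)h$ in place of $h$ and sum over $i$. By \eqref{eq:Height},
this gives $\int_{\Omega_h}|\nabla v|^2\lesssim hJ(h)$. Lemma~\ref{Smooth} and
\eqref{eq:Strip} give
\[
\int_{\Omega_h}|\nabla(u-v)|^2\leq h^{2\gamma}\int_{\Omega_h}R^2
\lesssim h^{1+\gamma}J(h),\qquad\int_{\Omega_h}u^2\lesssim hK.
\]
Hence $e(h)\lesssim J(h)$. On the other hand,
$(\delta+h)^{\gamma-1}\leq\int_{\max\{\delta,h\}}^\infty s^{\gamma-2}\,ds$, so
\[
J(h)\leq K+\int_h^\infty s^{\gamma-1}e(s)\,ds
\leq CK+C\int_h^{h_0}s^{\gamma-1}J(s)\,ds.
\]
As $s^{\gamma-1}$ is integrable on $(0,h_0)$, Gronwall's inequality yields
$J(h)\lesssim K$. This bounds $e$, and letting $h\to0$ bounds the second term
in \eqref{eq:Rellich}.

\emph{Step 3: the conormal derivative.} Call the left side of
\eqref{eq:Conormal} $\ell(\phi)$. It vanishes on $W_0^{1,2}(\Omega)$, so
$\ell(\phi)=\ell(\xi_h\phi)$ for $\xi_h=(1-\delta/h)_+$. As $h\to0$, the terms
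without $\nabla\xi_h$ tend to zero by dominated convergence. Therefore, by
\eqref{eq:Rellich} and \eqref{eq:Strip},
\[
|\ell(\phi)|\lesssim\limsup_{h\to0}\frac1h\int_{\Omega_h}V|\phi|
\lesssim K^{1/2}\|\phi\|_{L^2(\pO)}.
\]
The Riesz representation theorem now provides $\partial_\nu u$.
\end{proof}

\section{Estimates on the reflected kernel}

\subsection{Main properties}

For $x\in\Omega$, $y\in\overline\Omega$ and $H\geq0$ on $\pO$, define
\[
P(x,y)=\min\left\{\frac1{|x-y|^{n-1}},\frac{\delta(x)}{|x-y|^n}\right\},
\qquad\cP H(x)=\int_{\pO}P(x,q)H(q)\,d\sigma(q).
\]
Note that $P(x,q)=\delta(x)|x-q|^{-n}$ for $q\in\pO$. If $x\in\Gamma(q_0)$,
then $|x-q|\gtrsim\delta(x)+|q-q_0|$, and splitting $\pO$ into dyadic annuli
about $q_0$ gives $\cP H(x)\lesssim\mathcal MH(q_0)$. Hence
\begin{equation}\label{eq:Poisson}
\|(\cP H)^*\|_{L^2(\pO)}\lesssim\|H\|_{L^2(\pO)}.
\end{equation}
Our task is therefore to bound solutions, or their gradients, by functions
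$\cP H$. The next lemma supplies the test functions. In it, $\eta_\e$ is a
standard mollifier supported in $B_\e(0)$.

\begin{lemma}\label{Kernel}
Let $x\in\Omega$, and let $A_0$ be the constant matrix $A(x)$ or
$\overline A(x)$. For every small $\e>0$ there is $\Phi\in C^\infty(\bR^n)$
such that $-\dive(A_0\nabla\Phi)=\eta_\e(\cdot-x)$ in $\Omega$ and, uniformly
in $\e$,
\[
|\Phi(y)|+|\nabla\Phi(y)|+|x-y||\nabla^2\Phi(y)|\lesssim P(x,y),
\qquad y\in\overline\Omega.
\]
\end{lemma}
\begin{proof}
The fundamental solution $Z$ of $-\dive(A_0\nabla\,\cdot\,)$ is a constant
multiple of $(S_0^{-1}y\cdot y)^{(2-n)/2}$, where $S_0$ is the symmetric part
of $A_0$. The function $Z_\e=Z*\eta_\e$ satisfies
$|\nabla^mZ_\e(y)|\lesssim|y|^{2-n-m}$ for $m\leq3$: differentiate $Z$ if
$|y|>2\e$, and $\eta_\e$ otherwise. With $\tilde x$ from \eqref{eq:Reflect},
set
\[
\Phi(y)=Z_\e(y-x)-Z_\e(y-\tilde x).
\]
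The equation holds once $\e<\dist(\tilde x,\Omega)$. For $m\leq2$ we have
$|\nabla^m\Phi(y)|\lesssim|x-y|^{1-m}P(x,y)$. Indeed, if
$|x-y|\geq4\delta(x)$, this follows from the mean value theorem. Otherwise
$|x-y|\lesssim\delta(x)\lesssim|\tilde x-y|$, and we bound the two terms
separately. Since $\diam(\Omega)\lesssim1$, the lemma follows.
\end{proof}

\subsection{A solid integral estimate}

The following lemma handles all the solid error terms, in both boundary value
problems.

\begin{lemma}\label{Solid}
Let $V,F\geq0$ be measurable in $\Omega$, and suppose that for every Whitney
ball $B_j$,
\begin{equation}\label{eq:VF}
\sup_{B_j}V+r_j^{1-\gamma}\Big(\fint_{B_j}F^p\Big)^{1/p}
\lesssim\Big(\fint_{2B_j}V^2\Big)^{1/2}.
\end{equation}
Then there is $H\geq0$, with
$\|H\|_{L^2(\pO)}^2\lesssim\int_\Omega\delta^{\gamma-1}V^2$, such that for all
$x\in\Omega$,
\begin{equation}\label{eq:Solid}
\int_\Omega P(x,y)\big(F(y)+|x-y|^{\gamma-1}V(y)\big)\,dy\lesssim\cP H(x).
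\end{equation}
\end{lemma}
\begin{proof}
Let $a_j=r_j^\gamma(\fint_{2B_j}V^2)^{1/2}$ and
$H=\sum_ja_j\mathbf 1_{\Delta_j}$. By the Cauchy--Schwarz inequality and
\eqref{eq:Shadow},
\[
\int_{\pO}H^2\,d\sigma\lesssim\sum_jr_j^{-\gamma}a_j^2\,\sigma(\Delta_j)
\approx\sum_jr_j^{\gamma-1}\int_{2B_j}V^2
\lesssim\int_\Omega\delta^{\gamma-1}V^2.
\]
Let $I_j$ be the part of the integral in \eqref{eq:Solid} taken over $B_j$. It
suffices to show that $I_j\lesssim a_j\cP\mathbf 1_{\Delta_j}(x)$.

If $x\in2B_j$, then $\cP\mathbf 1_{\Delta_j}(x)\gtrsim1$. Using
$P(x,y)\leq|x-y|^{1-n}$, H\"older's inequality and $p>n$, we get
\[
I_j\lesssim r_j\Big(\fint_{B_j}F^p\Big)^{1/p}+r_j^\gamma\sup_{B_j}V
\lesssim a_j.
\]
If $x\notin2B_j$, then $|x-y|\geq r_j$ and $|x-q|\leq7|x-y|$ for all
$y\in B_j$ and $q\in\Delta_j$. So $P(x,y)\lesssim P(x,q)$, and averaging over
$q\in\Delta_j$ gives
\[
I_j\lesssim r_j^{1-n}\,\cP\mathbf 1_{\Delta_j}(x)
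\int_{B_j}\big(F+r_j^{\gamma-1}V\big)
\lesssim a_j\,\cP\mathbf 1_{\Delta_j}(x).\qedhere
\]
\end{proof}

\section{Solvability of the two problems}

\subsection{The \texorpdfstring{$R_2$}{R2} Regularity problem}

\begin{proof}[Proof of Theorem~\ref{R2}]
By Lemma~\ref{Limits}, a solution in $W^{1,2}(\Omega)$ converges to $f$
nontangentially almost everywhere if and only if its trace is $f$. By
Lemma~\ref{Energy} there is exactly one such solution $u$. It remains to
estimate $(\nabla u)^*$.

Put $V=|u|+|\nabla u|$ and $F=(1+|c|+|d|)V$. Then \eqref{eq:VF} holds, by
Lemma~\ref{Interior} ii) and because $\gamma\leq1-\frac np$. Let $H$ be the
function from Lemma~\ref{Solid}. By Proposition~\ref{Rellich},
\begin{equation}\label{eq:Data}
\|H\|_{L^2(\pO)}+\|\partial_\nu u\|_{L^2(\pO)}\lesssim\|f\|_{W^{1,2}(\pO)}.
\end{equation}

Fix $x\in\Omega$ and $l\in\{1,\dots,n\}$. Let $A_0=(a_{ik})=A(x)$ and
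$b_0=b(x)$, and take $\Phi$ from Lemma~\ref{Kernel}. We use \eqref{eq:Freeze}
and \eqref{eq:Conormal} with $\phi=\partial_l\Phi$. Since
$|A_0-A(y)|+|b_0-b(y)|\lesssim|x-y|^\gamma$, the last integral in
\eqref{eq:Freeze} is bounded by a multiple of the left side of
\eqref{eq:Solid}. Hence
\[
\Big|\sum_{i,k}a_{ik}\int_\Omega\partial_ku\,\partial_l\partial_i\Phi\Big|
\lesssim\cP\big(|\partial_\nu u|+|f|+H\big)(x).
\]
By \eqref{eq:Tangential} with $\Psi=\partial_i\Phi$, we may exchange
$\partial_k$ and $\partial_l$ at the cost of $C\cP(|\nabla_Tf|)(x)$. The sum
then becomes
\[
\int_\Omega\partial_lu\,\dive(A_0\nabla\Phi)
=-\int_\Omega\partial_lu(y)\,\eta_\e(y-x)\,dy.
\]
Since $u\in C^1(\Omega)$, letting $\e\to0$ gives
\[
|\nabla u(x)|\lesssim\cP\big(|\partial_\nu u|+|f|+|\nabla_Tf|+H\big)(x).
\]
The theorem follows from \eqref{eq:Poisson} and \eqref{eq:Data}.
\end{proof}

Uniqueness also holds among solutions in $W^{1,2}_{\loc}(\Omega)$ with
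$(\nabla u)^*\in L^2(\pO)$. For these, \eqref{eq:StripMax} gives
$\nabla u\in L^2(\Omega)$, and so $u\in W^{1,2}(\Omega)$.

\subsection{The \texorpdfstring{$D_2$}{D2} Dirichlet problem}

The hypotheses do not change when $A$ is replaced by $A^t$. We may therefore
take the equation in Theorem~\ref{D2} to be $\cL^tu=0$. We begin with
uniqueness.

\begin{prop}\label{Unique}
Let $u\in W^{1,2}_{\loc}(\Omega)$ solve $\cL^tu=0$. If $u^*\in L^2(\pO)$ and
$u\to0$ nontangentially almost everywhere, then $u=0$.
\end{prop}
\begin{proof}
Given $g\in C_c^\infty(\Omega)$, let $w\in W_0^{1,2}(\Omega)$ solve $\cL w=g$.
Put $\xi=\min\{1,(\delta/h-1)_+\}$ and $T_h=\{x\in\Omega:h<\delta(x)<2h\}$. For
small $h$,
\[
\int_\Omega gu=\cB(w,\xi u)-\cB(\xi w,u)
=\int_{T_h}u\big(A\nabla w+(b-c)w\big)\cdot\nabla\xi-wA\nabla\xi\cdot\nabla u.
\]
Therefore
\[
\Big|\int_\Omega gu\Big|^2\lesssim
\Big(\frac1h\int_{T_h}|\nabla w|^2+h^{-2}w^2\Big)
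\Big(\frac1h\int_{T_h}u^2+h^2|c|^2u^2+h^2|\nabla u|^2\Big).
\]
The first factor is bounded as $h\to0$, by \eqref{eq:Strip} and
\eqref{eq:Rellich}. For the second, we apply Lemma~\ref{Interior} i) on each
$B_j$ that meets $T_h$. These balls satisfy $r_j\approx h$,
$2B_j\subseteq\Omega_{4h}$ and $r_j^2\fint_{B_j}|c|^2\lesssim1$. So, by
\eqref{eq:StripMax}, the second factor is at most
\[
\frac Ch\int_{\Omega_{4h}}u^2\lesssim\int_{\pO}(u^*_{4h})^2\,d\sigma,
\]
which tends to $0$ by dominated convergence. Thus $\int_\Omega gu=0$ for
every $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D2}]
By Proposition~\ref{Unique}, only existence and the estimate remain. Suppose
first that $f\in W^{1,2}(\pO)$, and let $u\in W^{1,2}(\Omega)$ solve
$\cL^tu=0$ with trace $f$. Thus $\cB(\cdot,u)$ vanishes on
$W_0^{1,2}(\Omega)$.

\emph{Step 1: the dual form of the Rellich estimate.} By \eqref{eq:Weight}, the
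function $g=\delta^{\gamma-1}u$ is in $Y$. Let $w\in W_0^{1,2}(\Omega)$ solve
$\cL w=g$. Proposition~\ref{Rellich} gives
\[
\|g\|_Y^2=\int_\Omega gu=-\int_{\pO}\partial_\nu w\,f\,d\sigma
\lesssim\|g\|_Y\|f\|_{L^2(\pO)},
\]
that is,
\begin{equation}\label{eq:DualSolid}
\int_\Omega\delta^{\gamma-1}u^2\lesssim\|f\|^2_{L^2(\pO)}.
\end{equation}
Next, for $\phi\in C^\infty(\bR^n)$, let $w_\phi$ solve $\cL w_\phi=0$ with
trace $\phi|_{\pO}$. The same proposition gives
\[
|\cB(\phi,u)|=|\cB(w_\phi,u)|
=\Big|\int_{\pO}\partial_\nu w_\phi\,f\,d\sigma\Big|
\lesssim\|f\|_{L^2(\pO)}\|(\phi,\nabla\phi)\|_{L^2(\pO)}.
\]
So $(\phi,\nabla\phi)|_{\pO}\mapsto\cB(\phi,u)$ is a well defined bounded
functional on a subspace of $L^2(\pO;\bR^{n+1})$. Represent it by a vector
valued function, and let $H_0$ be the modulus of that function. Then
$\|H_0\|_{L^2(\pO)}\lesssim\|f\|_{L^2(\pO)}$, and
\begin{equation}\label{eq:DualBoundary}
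|\cB(\phi,u)|\leq\int_{\pO}H_0\,(|\phi|+|\nabla\phi|)\,d\sigma
\qquad\text{for all }\phi\in C^\infty(\bR^n).
\end{equation}

\emph{Step 2: the pointwise bound.} Put $V=|u|$ and
$F=\delta^\gamma|\nabla u|+(\delta^{\gamma-1}+|c|+|d|)|u|$. Then \eqref{eq:VF}
holds by Lemma~\ref{Interior} i). By \eqref{eq:DualSolid}, the function $H$
from Lemma~\ref{Solid} satisfies $\|H\|_{L^2(\pO)}\lesssim\|f\|_{L^2(\pO)}$.

Fix $x\in\Omega$, take $\Phi$ from Lemma~\ref{Kernel} with
$A_0=\overline A(x)$, and let $X=\overline A\nabla\Phi+\overline b\,\Phi$. By
\eqref{eq:Bar}, $X$ is continuous up to $\pO$ and $\delta^{1-\gamma}|\nabla X|$
is bounded. Hence $uX\in W^{1,1}(\Omega)$, by \eqref{eq:Weight} applied to $u$
and to $1$. The divergence theorem gives
\begin{multline*}
\cB(\Phi,u)=\int_{\pO}fX\cdot\nu\,d\sigma-\int_\Omega u\dive X\\
+\int_\Omega\big((A-\overline A)\nabla\Phi+(b-\overline b)\Phi\big)\cdot\nabla u
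+(c\cdot\nabla\Phi+d\Phi)u.
\end{multline*}
In absolute value, the left side is at most $C\cP H_0(x)$ by
\eqref{eq:DualBoundary}, the boundary integral is at most $C\cP(|f|)(x)$, and
the last integral is at most $C\int_\Omega P(x,y)F(y)\,dy$. For the remaining
term, \eqref{eq:Bar} and Lemma~\ref{Kernel} give
\[
|\dive X(y)+\eta_\e(y-x)|
=\big|\dive\big((\overline A-A_0)\nabla\Phi+\overline b\,\Phi\big)(y)\big|
\lesssim\big(\delta(y)^{\gamma-1}+|x-y|^{\gamma-1}\big)P(x,y).
\]
We apply \eqref{eq:Solid} and let $\e\to0$, to obtain
$|u(x)|\lesssim\cP(H_0+|f|+H)(x)$. By \eqref{eq:Poisson},
\begin{equation}\label{eq:Final}
\|u^*\|_{L^2(\pO)}\lesssim\|f\|_{L^2(\pO)}.
\end{equation}

\emph{Step 3: general data.} Given $f\in L^2(\pO)$, choose
$f_m\in W^{1,2}(\pO)$ converging to $f$ in $L^2(\pO)$, and let $u_m$ be the
corresponding solutions. By \eqref{eq:DualSolid} and Lemma~\ref{Interior} i),
they converge locally uniformly and in $W^{1,2}_{\loc}(\Omega)$ to a solution
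$u$. By Fatou's lemma, $u$ satisfies \eqref{eq:Final}, and
$\|(u-u_m)^*\|_{L^2(\pO)}\lesssim\|f-f_m\|_{L^2(\pO)}$. Finally,
Lemma~\ref{Limits} applied to $u_m$ shows that, for almost every $q\in\pO$,
\[
\limsup_{\Gamma(q)\ni x\to q}|u(x)-f(q)|\leq(u-u_m)^*(q)+|f_m(q)-f(q)|.
\]
The right side tends to $0$ in $L^2(\pO)$, so $u\to f$ nontangentially almost
everywhere.
\end{proof}

\end{document}
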